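# The algebraic reduction of an arbitrary LVMB manifold and of its subvarieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the algebraic dimension and the field of meromorphic functions of every LVMB manifold. Thiella recently did this when there are no nonzero holomorphic 1-forms. In general the algebraic reduction is a compactified semi-abelian variety, which we read off from the defining configuration. The result holds for all compact complex manifolds with a maximal torus action. For these we also determine all hypersurfaces and the universal meromorphic map to a compact Kähler manifold, and we give a formula for the algebraic dimension of every subvariety.

## 1. Introduction

Let $\Lambda=(\Lambda_1,\dots,\Lambda_n)$ be points of $\mathbb C^m$. Let $\mathcal T^*$ be a nonempty family of $(2m+1)$-element subsets of $\{1,\dots,n\}$, called *bases*. The pair is an *LVMB datum* if:

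- each basis spans a real $2m$-simplex, and any two of these simplices have a common interior point;
- for every basis $\tau$ and every $i\notin\tau$, exactly one element of $\tau$ can be exchanged for $i$ to give a basis.

Let $U\subset\mathbb C^n$ be the set of vectors whose support contains a basis. The action $h\cdot[z_j]=[e^{2\pi i\langle\Lambda_j,h\rangle}z_j]$ of $\mathbb C^m$ on $\mathbb P(U)$ is free, proper and cocompact [Me, Bo]. The quotient $N$ is an *LVMB manifold*. Its dimension is $m+d$, where $d=n-2m-1$.

An index is *indispensable* if it lies in every basis. Let $k$ be the number of such indices. We write $\operatorname{alg}$ for algebraic dimension, and put
$$a(\Lambda)=\operatorname{rk}\Big\{u\in\mathbb Z^n:\ \sum u_j=0,\ \sum u_j\Lambda_j=0\Big\}.$$

### Previous results

- Meersseman [Me, Thm. 4] proved $\operatorname{alg}(N)\ge a(\Lambda)$, with equality if $k=0$. Products of two spheres had been studied by Loeb and Nicolau [LN].
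- Cupit-Foutou and Zaffran [CZ] identified the algebraic reduction when $k=0$ and $a(\Lambda)=d$.
- Panov, Ustinovskiy and Verbitsky [PUV] proved that generic complex moment-angle manifolds (the case $k\ge1$) have algebraic dimension zero. They described the subvarieties of these generic manifolds when the associated fan is weakly normal. Ustinovskiy [Us] obtained related results for maximal torus actions.
- The strongest result I know is Thiella's [Th]: if $k\le2$ or $h^{1,0}(N)=0$, then $\operatorname{alg}(N)=a(\Lambda)$ and the algebraic reduction is rational. He also gives an example with $k=3$, $a(\Lambda)=0$ and $\operatorname{alg}(N)\ge1$.

### New results

Let $L\subset\mathbb C^m$ be the group generated by the differences of the indispensable points. It is discrete, of rank $\max(k-1,0)$. There is a largest complex subspace $W\subset\mathbb C^m$ such that $W/(W\cap L)$ is an abelian variety (§2). Let $g=\dim_{\mathbb C}W$, and let $A$ be the dual abelian variety. Write $\Lambda\bmod W$ for the image of $\Lambda$ in $\mathbb C^m/W$.

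**Theorem 1.** *For every LVMB manifold,*
$$\boxed{\ \operatorname{alg}(N)=a(\Lambda\bmod W)-g.\ }$$
*The algebraic reduction of $N$ is birational to $A\times\mathbb P^t$, where $t=a(\Lambda\bmod W)-2g$.*

**Corollary 2.**

1. *One has $a(\Lambda)+g\le\operatorname{alg}(N)\le d+g$.*
2. *The following are equivalent: $\operatorname{alg}(N)=a(\Lambda)$; $W=0$; the algebraic reduction is rational; every holomorphic map from $N$ to an abelian variety is constant.*
3. *Let $A$ be any abelian variety of dimension $g\ge1$, and let $t\ge2$ and $0\le s\le t$. There is an LVMB manifold of dimension $g+t+1$ with $k=2g+1$, $a(\Lambda)=s$ and algebraic reduction birational to $A\times\mathbb P^t$.*

Thus already for $k=3$ one can have $a(\Lambda)=0$ and $\operatorname{alg}(N)=\dim N-1$, in every dimension at least 4. Thiella's hypothesis implies $W=0$, but not conversely (§4). When $N$ is a complex torus, Theorem 1 is the classical description of its algebraic reduction [BL].

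We prove three further results.

- **Theorem 4** extends Theorem 1 to all compact complex manifolds with a maximal torus action. It also describes their hypersurfaces and their meromorphic maps to compact Kähler manifolds.
- **Theorem 6** extends the formula to every irreducible subvariety.
- **Corollary 7** describes the subvarieties of very general LVMB manifolds, with no normality assumption on the fan.

The proofs do not use the results of [Th]. Two techniques are borrowed. Averaging a positive current is classical for tori, and was used for nilmanifolds by Fino, Grantcharov and Verbitsky [FGV]. Gauss maps were used to study subvarieties in [Ue] and [PUV]. The main new step is the rank count in Proposition 5.

## 2. Toric quotients and their Kähler models

Let $\Gamma$ be a lattice with dual $M$. Put $T=\Gamma_{\mathbb C}/\Gamma$ and $K=\Gamma_{\mathbb R}/\Gamma$. The characters of $T$ are $\chi^u(\xi)=e^{2\pi i\langle u,\xi\rangle}$, for $u\in M$. Let $V$ be a smooth toric variety with torus $T$ and ray generators $v_\rho\in\Gamma$.

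Let $\mathfrak h\subset\Gamma_{\mathbb C}$ be a complex subspace that acts on $V$, through $T$, freely and properly with compact quotient
$$q:V\longrightarrow X=V/\mathfrak h .$$
The open orbit of $X$ is the group $G=T/\mathfrak h$. Its complement is the union of the images $D_\rho$ of the toric divisors.

An effective holomorphic action of a compact torus $K$ on $X$ is *maximal* if $\dim K+\dim K_x=\dim_{\mathbb R}X$ for some $x$. Ishida [Is] proved that every compact connected complex manifold with such an action has the form $V/\mathfrak h$.

Let $\lambda:M_{\mathbb C}\to\mathfrak h^*$ be restriction, and put
$$M_0=\{u\in M:\langle u,v_\rho\rangle=0\text{ for all }\rho\},\qquad L=\lambda(M_0).$$
For an LVMB manifold we have $V=\mathbb P(U)$, $M=\{u\in\mathbb Z^n:\sum u_j=0\}$ and $\lambda(u)=\sum u_j\Lambda_j$. The lattice $M_0$ consists of the elements of $M$ supported on the indispensable indices. So $L$ is the group defined in §1.

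**Lemma 3.** *The map $\lambda$ is injective on $M_0\otimes\mathbb R$. In particular, $L$ is discrete.*

*Proof.* Let $u=\sum c_ju_j$ with $c_j\in\mathbb R$ and $u_j\in M_0$. The $\chi^{u_j}$ are units on $V$, so $\sum c_j\log|\chi^{u_j}|$ is pluriharmonic on $V$. On $T$ it equals $-2\pi\operatorname{Im}\langle u,\xi\rangle$. If $\lambda(u)=0$, it descends to the compact manifold $X$ and is constant. Hence $u=0$. ∎

For any complex subspace $W\subset\mathfrak h^*$ put
$$M_W=M\cap\lambda^{-1}(W),\qquad T_W=\operatorname{Hom}(M/M_W,\mathbb C^*),\qquad \delta(W)=\operatorname{rk}M_W-\dim_{\mathbb C}W .$$
The sublattice $M_W$ is saturated, so $T_W$ is a connected algebraic subtorus of $T$.

Call $W$ *toral* if $W/(W\cap L)$ is compact, and *abelian* if this quotient is an abelian variety. A sum of two toral subspaces is toral, and its torus is a quotient of the product of the two tori. Hence there are a largest toral subspace $W_{\rm tor}$ and a largest abelian subspace $W_{\rm ab}\subset W_{\rm tor}$.

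**The models.** Let $W$ be toral of dimension $g$, and put $P_W=M_0\cap M_W$. By Lemma 3, $\lambda$ identifies $P_W$ with $W\cap L$, which has rank $2g$. Therefore
$$\operatorname{Hom}(P_W,\mathbb C)=\operatorname{Hom}_{\mathbb R}(W,\mathbb C)=W^*\oplus\operatorname{Hom}(P_W,\mathbb R). \tag{1}$$
So $W^*$ embeds as a closed subgroup of $\operatorname{Hom}(P_W,\mathbb C^*)$. The quotient
$$A_W=\operatorname{Hom}(P_W,\mathbb C^*)/W^*$$
is the compact complex torus dual to $W/(W\cap L)$.

Since $P_W$ is saturated, we can write $M_W=P_W\oplus\mathbb Zu_1\oplus\dots\oplus\mathbb Zu_t$. Let $W^*$ act on $\mathbb P^t$ by the characters $1,e^{2\pi i\lambda(u_1)},\dots,e^{2\pi i\lambda(u_t)}$. Define
$$S_W=\operatorname{Hom}(M_W,\mathbb C^*)/W^*\ \subset\ \overline S_W=\big(\operatorname{Hom}(P_W,\mathbb C^*)\times\mathbb P^t\big)/W^* .$$
The group $S_W$ is an extension of $A_W$ by $(\mathbb C^*)^t$, of dimension $g+t=\delta(W)$.

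The manifold $\overline S_W$ is the projectivization of a sum of line bundles on $A_W$, so it is compact Kähler. If $W$ is abelian, then $\overline S_W$ is projective and birational to $A_W\times\mathbb P^t$.

The characters in $P_W$ are units on $V$, so they induce a holomorphic surjection $X\to A_W$. Together with $[1:\chi^{u_1}:\dots:\chi^{u_t}]$ they give an equivariant meromorphic map on $V$. It descends to a meromorphic map
$$\Phi_W:X\dashrightarrow\overline S_W .$$
On $G$ this is the natural surjective homomorphism $G\to S_W$. Its fibres are the $T_W$-orbits, because $\mathfrak h\to W^*$ is onto.

**Theorem 4.**

(a) *Every meromorphic map from $X$ to a compact Kähler manifold factors meromorphically through $\Phi_{W_{\rm tor}}$.*

(b) *Every meromorphic map from $X$ to a projective manifold factors meromorphically through $\Phi_{W_{\rm ab}}$. Thus $\Phi_{W_{\rm ab}}$ is the algebraic reduction of $X$, and $\operatorname{alg}(X)=\delta(W_{\rm ab})$.*

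(c) *The irreducible hypersurfaces of $X$ are the $D_\rho$ and the closures of the preimages in $G$ of the irreducible algebraic hypersurfaces of $S_{W_{\rm ab}}$.*

Concretely, for $W=W_{\rm ab}$ the field of meromorphic functions of $X$ is
$$\mathbb C(A_W)(\chi^{u_1}/s_1,\dots,\chi^{u_t}/s_t).$$
Here $s_j$ is any nonzero meromorphic section of the line bundle on $A_W$ defined by the character $e^{2\pi i\lambda(u_j)}$.

## 3. Null spaces of positive currents

We regard each $\xi\in\Gamma_{\mathbb C}$ as a translation-invariant real vector field on $T$. If $\theta$ is a positive $(1,1)$-current on $T$, then $\theta(\xi,i\xi)$ is a positive measure.

**Proposition 5.** *Let $\Theta$ be a closed positive $(1,1)$-current on $X$, and let $\theta$ be its pullback by the submersion $q|_T$. Suppose that*
$$\mathfrak b=\{\xi\in\Gamma_{\mathbb C}:\theta(\xi,i\xi)=0\}$$
*is the Lie algebra of a closed subgroup of $T$. Then $\operatorname{Lie}T_{W_{\rm tor}}\subset\mathfrak b$. If the de Rham class of $\Theta$ is rational, then $\operatorname{Lie}T_{W_{\rm ab}}\subset\mathfrak b$.*

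*Proof.* **Step 1: an alternating form.** Let $E\in H^2(T,\mathbb R)=\bigwedge^2M_{\mathbb R}$ be the class of $\theta$, viewed as an alternating form on $\Gamma_{\mathbb R}$. It is the pullback of $[\Theta]$ by the orbit map $K\to X$ through any point of $X$, since all these maps are homotopic. The circle generated by $v_\rho$ fixes $D_\rho$ pointwise. Choosing the point in $D_\rho$ gives
$$E(v_\rho,\cdot)=0\quad\text{for all }\rho. \tag{2}$$

Let $\kappa\ge0$ be a smooth, compactly supported, $K$-invariant function on $T$ with integral 1. The convolution $\Omega=\kappa*\theta$ is a smooth, closed, semipositive, $K$-invariant $(1,1)$-form cohomologous to $\theta$. Its restriction to each coset of $K$ is the invariant representative of $E$. Hence, at every point of $T$,
$$\Omega(v,w)=E(v,w)\qquad(v,w\in\Gamma_{\mathbb R}). \tag{3}$$

The function $\Omega(\xi,i\xi)=\kappa*\theta(\xi,i\xi)$ vanishes identically exactly when $\xi\in\mathfrak b$. By the Cauchy–Schwarz inequality,
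$$\mathfrak b=\{\xi:\Omega(\xi,\cdot)\equiv0\}.$$
So $\mathfrak b$ is a complex subspace. It contains $\mathfrak h$, since $\theta$ is a pullback by $q$.

Put $\mathfrak r=\mathfrak b\cap\Gamma_{\mathbb R}$. This is the Lie algebra of a closed subgroup of $K$, so it is a rational subspace. By (3),
$$E(\mathfrak r,\cdot)=0. \tag{4}$$

Let $\mathfrak c$ be the largest complex subspace of $\Gamma_{\mathbb C}/\mathfrak b$ contained in $\Gamma_{\mathbb R}/\mathfrak r$, and let $J$ be its complex structure. For $v,w\in\Gamma_{\mathbb R}$, the relation $J[v]=[w]$ means $w-iv\in\mathfrak b$. In that case (3) gives $E(v,w)\equiv\Omega(v,iv)$, and this constant is positive unless $v\in\mathfrak r$. Since $\Omega$ has type $(1,1)$, we obtain
$$E(Jv,Jv')=E(v,v'),\qquad E(v,Jv)>0\qquad(v,v'\in\mathfrak c,\ v\ne0). \tag{5}$$

**Step 2: the rank count.** Put $e=\dim_{\mathbb C}\mathfrak b/\mathfrak r_{\mathbb C}$. The real-linear map $\mathfrak b\to\mathfrak c$, $w-iv\mapsto[v]$, is onto with kernel $\mathfrak r_{\mathbb C}$. So $\dim_{\mathbb R}\mathfrak c=2e$. Define
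$$M'=M\cap\mathfrak r^\perp,\qquad P=M'\cap M_0,\qquad W=\lambda(M'_{\mathbb C}).$$
We have three inequalities.

- By (2), (4) and the rationality of $\mathfrak r$, the form $E$ lies in $\bigwedge^2P_{\mathbb R}$. By (5) it is nondegenerate on $\mathfrak c$. Hence $\mathfrak c\to\operatorname{Hom}(P,\mathbb R)$ is injective, and $2e\le\operatorname{rk}P$.
- By Lemma 3, $\lambda:P_{\mathbb R}\to W$ is injective. Hence $\operatorname{rk}P\le2\dim_{\mathbb C}W$.
- The space $W$ is the annihilator of $\mathfrak h\cap\mathfrak r_{\mathbb C}$ in $\mathfrak h^*$. Hence $\dim_{\mathbb C}W=\dim_{\mathbb C}(\mathfrak h+\mathfrak r_{\mathbb C})/\mathfrak r_{\mathbb C}\le e$.

Together they give
$$2e\le\operatorname{rk}P\le2\dim_{\mathbb C}W\le2e,$$
so all three are equalities. Thus $\mathfrak c\cong\operatorname{Hom}(P,\mathbb R)$, the group $\lambda(P)$ is a full lattice in $W$, and $\mathfrak b=\mathfrak h+\mathfrak r_{\mathbb C}$.

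In particular $W$ is toral. Therefore $M'\subset M_W\subset M_{W_{\rm tor}}$, which gives $\operatorname{Lie}T_{W_{\rm tor}}\subset\mathfrak r_{\mathbb C}\subset\mathfrak b$.

**Step 3: the polarization.** Suppose $[\Theta]$ is rational, so that $E$ is rational. The saturated lattices $P\subset P_W$ have the same rank, so they are equal.

The complex-linear map $\Gamma_{\mathbb C}\to\operatorname{Hom}(P,\mathbb C)/W^*=\operatorname{Lie}A_W$ kills $\mathfrak b=\mathfrak h+\mathfrak r_{\mathbb C}$. By (1) and Step 2, it induces a complex-linear isomorphism $\mathfrak c\to\operatorname{Lie}A_W$.

Now $E$ is a rational alternating form on $H_1(A_W,\mathbb Z)=\operatorname{Hom}(P,\mathbb Z)$, and (5) says that it satisfies the Riemann relations. So $A_W$ and its dual are abelian varieties. Hence $W\subset W_{\rm ab}$ and $M'\subset M_{W_{\rm ab}}$. This gives $\operatorname{Lie}T_{W_{\rm ab}}\subset\mathfrak b$. ∎

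## 4. Proofs of the main results

### Proof of Theorem 4

**(a), (b).** Let $f:X\dashrightarrow Z$ be meromorphic, with $(Z,\omega)$ compact Kähler. In case (a) put $W=W_{\rm tor}$. In case (b) choose $\omega$ with integral class and put $W=W_{\rm ab}$. Take a smooth modification $p:\widetilde X\to X$ such that $\tilde f=f\circ p$ and $\widetilde\Phi=\Phi_W\circ p$ are holomorphic.

The current $\Theta=p_*\tilde f^*\omega$ is closed and positive, and its class is rational in case (b). It has no mass on proper analytic subsets, so it is the locally integrable form $f^*\omega$. Hence $\mathfrak b$ consists of those $\xi$ whose vector field on $X$ is killed by $df$. This is the Lie algebra of the closed subgroup $\{x\in T:f\circ x=f\}$. By Proposition 5, $f$ is $T_W$-invariant.

Let $G_f\subset G$ be the set where $f$ is holomorphic. It is $T_W$-invariant and Zariski open in $X$. On it we have $f=f_0\circ\Phi_W$, with $f_0$ holomorphic on the dense open set $\Phi_W(G_f)$.

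By Remmert's theorem, $R=(\widetilde\Phi,\tilde f)(\widetilde X)$ is an irreducible analytic subset of $\overline S_W\times Z$. The image of $p^{-1}(G_f)$ is the graph of $f_0$. It is constructible and dense in $R$, so it contains a dense Zariski open subset of $R$. The surjection $R\to\overline S_W$ is therefore generically injective, hence bimeromorphic. So $R$ is the graph of a meromorphic extension of $f_0$. Taking $Z=\mathbb P^1$ gives the second sentence of (b).

**(c).** Put $W=W_{\rm ab}$. Let $Y$ be an irreducible hypersurface meeting $G$, and let $\Theta$ be its current of integration. The class of $\Theta$ is integral.

We have $\theta(\xi,i\xi)=0$ exactly when $\xi$ is tangent to the regular part of $q^{-1}(Y)\cap T$. So $\mathfrak b$ is the Lie algebra of the stabilizer of $Y$, which is a closed subgroup. By Proposition 5, $Y$ is $T_W$-invariant. Hence $Y\cap G$ is the preimage of an irreducible hypersurface $Y'\subset S_W$.

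The closure of $Y'$ is the image under $\widetilde\Phi$ of the strict transform of $Y$. It is algebraic by the theorems of Remmert and Chow.

Conversely, the preimage in $G$ of an irreducible algebraic hypersurface is irreducible, because $G\to S_W$ is a bundle with connected smooth fibres. Its closure is analytic because $\Phi_W$ is meromorphic. ∎

### Proof of Theorem 1

The space $W$ of §1 is $W_{\rm ab}$. By definition $\operatorname{rk}M_W=a(\Lambda\bmod W)$, and $A=A_W$. Apply Theorem 4(b). ∎

### Proof of Corollary 2

(1) By Lemma 3, $M_W$ contains the direct sum $(M\cap\ker\lambda)\oplus P_W$. So $\operatorname{rk}M_W\ge a(\Lambda)+2g$. The map $\lambda:M_{\mathbb R}\to\mathbb C^m$ is onto with kernel of dimension $d$. So $\operatorname{rk}M_W\le d+2g$.

(2) If $W=0$, the reduction is $\mathbb P^{a(\Lambda)}$. Every map to an abelian variety factors through it, and so is constant. If $W\ne0$, then $\operatorname{alg}(N)>a(\Lambda)$ by (1), the variety $A\times\mathbb P^t$ is not rational, and $N\to A$ is onto.

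(3) Write the dual of $A$ as $\mathbb C^g/\langle\gamma_1,\dots,\gamma_{2g}\rangle$. Write $t=p+p'$ with $p,p'\ge1$. In $\mathbb C^g\times\mathbb C$ take three groups of points:
$$0,\ (\gamma_1,0),\dots,(\gamma_{2g},0);\qquad (b_j,1),\ 0\le j\le p;\qquad (c_l,i),\ 0\le l\le p',$$
with $b_0=c_0=0$. A basis consists of the whole first group and one point from each of the other two.

The exchange condition is clear. For small $\varepsilon>0$, the point $(\varepsilon\sum\gamma_j,\ \varepsilon^2(1+i))$ is interior to every basis simplex. So this is an LVMB datum with $k=2g+1$ and $\dim N=g+t+1$.

Here $W=\mathbb C^g\times0$ and $a(\Lambda\bmod W)=n-3=2g+t$. So the reduction is birational to $A\times\mathbb P^t$. Among the $t$ vectors $b_j,c_l$ with $j,l\ge1$, choose $s$ to be zero. Choose the others $\mathbb Q$-independent modulo $\sum\mathbb Q\gamma_j$. Then $a(\Lambda)=s$. ∎

### Comparison with Thiella's theorem

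For $k\ge1$ one has $h^{1,0}(N)=k-1-\dim_{\mathbb C}\operatorname{span}_{\mathbb C}L$ [Th]. So $h^{1,0}(N)=0$ means that the real span of $L$ contains no complex line. This forces $W=0$.

The converse fails. Take
$$\Lambda=\big((0,0),(1,0),(0,1),(i,i\sqrt2),(i,0),(i,0)\big),$$
with bases $\{1,2,3,4,5\}$ and $\{1,2,3,4,6\}$. Then $h^{1,0}(N)=1$. The only complex line in the real span of $L$ is $\mathbb C(1,\sqrt2)$, and it meets $L$ in a group of rank one. So $W=0$ and $\operatorname{alg}(N)=a(\Lambda)=1$.

Thiella's example with $k=3$ is
$$\Lambda=\big((0,0),(1,0),(i,0),(0,1),(0,\sqrt2),(0,i),(0,i\sqrt3)\big).$$
Here $W=\mathbb C\times0$ and $a(\Lambda\bmod W)=2$. So its algebraic dimension is exactly 1, and its algebraic reduction is an elliptic curve.

## 5. Subvarieties

Every orbit closure in $X$ is again a quotient of a smooth toric variety by $\mathfrak h$. Its character lattice is a sublattice of $M$, and its map $\lambda$ is the restriction. It therefore suffices to treat irreducible closed analytic subsets $Y\subset X$ that meet $G$.

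Let $\nu:\widetilde Y\to Y$ be a resolution. Then $\widehat Y=\widetilde Y\times_XV$ is a principal $\mathfrak h$-bundle over $\widetilde Y$. For $\ell\in\mathfrak h^*$, an *$\ell$-potential* is a smooth function $\phi:\widehat Y\to\mathbb C$ with
$$\phi(h\cdot y)=\phi(y)+\ell(h)\qquad(h\in\mathfrak h).$$
Potentials exist by a partition of unity. The form $\bar\partial\phi$ descends to $\widetilde Y$, and its Dolbeault class defines a linear map $\beta:\mathfrak h^*\to H^{0,1}(\widetilde Y)$.

Let $H^{0,1}_{\rm ab}(\widetilde Y)$ be the subspace of classes pulled back by holomorphic maps to abelian varieties. Put
$$W_Y=\beta^{-1}\big(H^{0,1}_{\rm ab}(\widetilde Y)\big).$$
This does not depend on the resolution, because $H^{0,1}$ and maps to abelian varieties are unchanged by modifications of compact manifolds.

**Theorem 6.** *For every irreducible closed analytic subset $Y\subset X$ meeting $G$,*
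$$\operatorname{alg}(Y)=\delta(W_Y)-\operatorname{codim}_XY .$$
*The images in $Y$ of the general fibres of its algebraic reduction are closures of $T_{W_Y}$-orbits. For $Y=X$ one has $W_X=W_{\rm ab}$.*

We use the following consequence of Hodge theory [De, §3.2]. Let $Z$ be a projective manifold and $Z\setminus Z^\circ$ a normal crossing divisor. Then every class in $H^1(Z^\circ,\mathbb C)$ has the form $[\eta]-[\bar\psi]$, where $\eta$ is a closed logarithmic 1-form and $\psi$ is a holomorphic 1-form on $Z$.

*Proof.* Write $W=W_Y$ and $Y^\circ=\nu^{-1}(G)$. Choose $\widetilde Y$ so that $\widetilde Y\setminus Y^\circ$ has simple normal crossings, and so that the algebraic reduction is a holomorphic map $f:\widetilde Y\to Z$ with connected fibres onto a projective manifold [Ue, §3].

Every map from $\widetilde Y$ to an abelian variety factors through $Z$. Also $H^{0,1}(Z)$ is pulled back from the Albanese variety of $Z$. Hence $H^{0,1}_{\rm ab}(\widetilde Y)=f^*H^{0,1}(Z)$.

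Over a Zariski open set $Z^\circ$, the map $f$ and its restrictions to the boundary strata are submersions. There $Y^\circ$ is a smooth fibre bundle with connected fibres $F^\circ=F\cap Y^\circ$, where $F$ denotes a fibre of $f$. After blowing up $Z$ and $\widetilde Y$ away from $Z^\circ$, we may assume that $Z\setminus Z^\circ$ is a normal crossing divisor.

Let $\mathfrak r\subset\Gamma_{\mathbb R}$ be the span of the image of $H_1(F^\circ,\mathbb Z)\to H_1(G,\mathbb Z)=\Gamma$. It is the same for all fibres over $Z^\circ$. Put $M'=M\cap\mathfrak r^\perp$. Below, $F$ is a general fibre and $\widehat F$ is its preimage in $\widehat Y$.

**Step 1: $\dim F\ge\dim(\mathfrak h+\mathfrak r_{\mathbb C})/\mathfrak h$.** Trivialize the tangent bundle of $G$ by translations. At general points,
$$y\longmapsto d\nu(\ker df_y)\subset\Gamma_{\mathbb C}/\mathfrak h$$
defines a map to a Grassmannian. This map is meromorphic on $\widetilde Y$, because the invariant 1-forms of $G$ are linear combinations of the $d\chi^u/\chi^u$ and so are meromorphic on $X$.

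The map therefore factors through $f$. Write its value on $F$ as $\mathfrak b_F/\mathfrak h$. The invariant 1-forms annihilating $\mathfrak b_F$ vanish on $F^\circ$, and hence so do their periods. Thus $\mathfrak r\subset\mathfrak b_F$, which proves the inequality.

**Step 2: $M'\subset M_W$.** Let $u\in M'$, viewed as a class in $H^1(G,\mathbb Z)$. Its pullback to $Y^\circ$ vanishes on $F^\circ$. Over $Z^\circ$ it is therefore the pullback of a class $[\eta]-[\bar\psi]$ as above. So the form
$$\sigma=\frac1{2\pi i}\frac{d\chi^u}{\chi^u}-f^*\eta+f^*\bar\psi$$
is exact on $\widehat Y$ outside a proper analytic subset.

Locally on $\widehat Y$, the form $\sigma$ is a smooth closed form plus a sum $\sum c_j\,dw_j/w_j$. Here the $c_j$ are constants and the $w_j$ define distinct irreducible divisors. The periods around these divisors vanish, so all $c_j$ are zero. Hence $\sigma$ is smooth, and its primitive $\phi$ extends smoothly to $\widehat Y$.

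For $h\in\mathfrak h$ we have $\sigma(h)=\lambda(u)(h)$. So $\phi$ is a $\lambda(u)$-potential, and $\bar\partial\phi=f^*\bar\psi$. Thus $\lambda(u)\in W$.

**Step 3: $M'=M_W$, and $\nu(F^\circ)$ is a $T_W$-orbit.** Choose potentials $\phi_\ell$, depending linearly on $\ell\in W$, such that $\bar\partial\phi_\ell=f^*\alpha_\ell$ for $\bar\partial$-closed $(0,1)$-forms $\alpha_\ell$ on $Z$. Each $\phi_\ell$ is holomorphic on $\widehat F$.

Let $u\in M_W$ and $\ell=\lambda(u)$. Let $\mathcal L$ be the trivial smooth line bundle on $Z$ with holomorphic structure $\bar\partial+2\pi i\alpha_\ell$. The function $\chi^ue^{-2\pi i\phi_\ell}$ descends to $\widetilde Y$, where it is a meromorphic section of $f^*\mathcal L$.

Since $Z$ is projective, $\mathcal L$ has a nonzero meromorphic section. The ratio of the two sections is a meromorphic function on $\widetilde Y$, so it comes from $Z$. Applying this to a basis of $M_W$, we get constants $c_u\in\mathbb C^*$ with
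$$\chi^u=c_u\,e^{2\pi i\phi_{\lambda(u)}}\quad\text{on }\widehat F\qquad(u\in M_W). \tag{6}$$
So $\chi^u$ has a logarithm on $\widehat F$, which gives $u\in M'$. With Step 2, this shows $M'=M_W$ and $\mathfrak r_{\mathbb C}=\operatorname{Lie}T_W$.

As $\mathfrak h\to W^*$ is onto, the bundle $\widehat F\to F$ has local holomorphic sections on which all $\phi_\ell$, $\ell\in W$, vanish. By (6), these sections map $F^\circ$ into a single coset $xT_W$. So $\nu$ maps $F^\circ$ holomorphically into the orbit $O=q(xT_W)$, whose dimension is $\dim(\mathfrak h+\mathfrak r_{\mathbb C})/\mathfrak h$.

The map $\nu|_F$ is generically an immersion. By Step 1, $\dim F=\dim O$. The closed analytic set $\nu(F)$ thus contains an open subset of the connected manifold $O$, and so contains $O$. Hence $\nu(F^\circ)=\nu(F)\cap G=O$.

**Step 4: $\mathfrak h\cap\mathfrak r_{\mathbb C}$ is the annihilator $W^\perp\subset\mathfrak h$.** An element of $W^\perp$ kills $M_W$, so it lies in $\mathfrak r_{\mathbb C}$.

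Conversely, let $h\in\mathfrak h\cap\mathfrak r_{\mathbb C}$ and $\ell\in W$. The map $F^\circ\to O$ is a proper modification of a manifold. So $\phi_\ell$ descends to a holomorphic function on $q^{-1}(O)$. Restrict it to $xT_W$ and average over the maximal compact subgroup of $T_W$. The result is holomorphic and invariant under that subgroup, hence constant. It still changes by $\ell(h)$ under translation by $h$. So $\ell(h)=0$.

**Conclusion.** By Steps 3 and 4,
$$\dim F=(\operatorname{rk}M-\operatorname{rk}M_W)-(\dim\mathfrak h-\dim W)=\dim X-\delta(W).$$
Since $\operatorname{alg}(Y)=\dim Y-\dim F$, the formula follows.

Finally let $Y=X$. By Theorem 4, $O$ is an orbit of $T_{W_{\rm ab}}$, that is, a quotient of this torus by a vector group. So $M_{W_X}=M'=M_{W_{\rm ab}}$. The space $W_X$ is spanned by the image of this lattice under $\lambda$, by Step 4. So is $W_{\rm ab}$, because it is toral. Hence $W_X=W_{\rm ab}$. ∎

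### Very general configurations

Consider the following condition on an LVMB datum.

**(G)** Any $m$ linearly independent elements of $M$ have $\mathbb C$-linearly independent images under $\lambda$.

For fixed $\mathcal T^*$, the admissible $\Lambda$ form an open set. Condition (G) holds there outside a countable union of algebraic hypersurfaces.

**Corollary 7.** *Let $N$ be an LVMB manifold satisfying (G). Let $Y\subset N$ be an irreducible closed analytic subset that is not an orbit closure. Then $Y$ is Moishezon. If moreover $k\ge1$ and $\dim Y>0$, then $Y$ lies in one of the finitely many compact orbits, which are complex tori.*

*Proof.* Let $X$ be the smallest orbit closure containing $Y$, and use the notation of §2 for $X$. Then $Y$ meets $G$ and $Y\ne X$. By (G), $\lambda$ is injective or surjective on the complex span of any sublattice of characters. So every rational subspace $\mathfrak r\subset\Gamma_{\mathbb R}$ satisfies
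$$\mathfrak h+\mathfrak r_{\mathbb C}=\Gamma_{\mathbb C}\qquad\text{or}\qquad\mathfrak h\cap\mathfrak r_{\mathbb C}=0. \tag{7}$$

Take $\mathfrak r_{\mathbb C}=\operatorname{Lie}T_{W_Y}$. The first case is impossible, since $Y\cap G$ contains a $T_{W_Y}$-orbit and $Y\ne X$. Step 4 above then gives $W_Y=\mathfrak h^*$. So $\delta(W_Y)=\dim X$ and $\operatorname{alg}(Y)=\dim Y$.

Now suppose that the index 1 is indispensable and $\dim Y>0$. Being Moishezon, $Y$ contains an irreducible compact curve $C$ meeting $G$. Each $z_j/z_1$ is a holomorphic section of a line bundle defined by a character of $\mathfrak h$. Such a bundle is topologically trivial. So on $C$ each $z_j/z_1$ vanishes either identically or nowhere, and hence $C\subset G$.

Integrating the invariant 1-forms gives a homomorphism from the Jacobian of the normalization of $C$ to $G$. Its image is a compact complex torus $B\ne0$. Let $\mathfrak r$ be the span of $H_1(B,\mathbb Z)\subset\Gamma$. Then $\mathfrak r_{\mathbb C}$ has dimension $2\dim B$ and maps onto $\operatorname{Lie}B$, so $\mathfrak h\cap\mathfrak r_{\mathbb C}\ne0$. By (7), $G=B$ is compact. ∎

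In particular, if (G) holds and $k,d\ge1$, no proper irreducible subvariety of positive dimension meets the open orbit. For generic data with a weakly normal fan this is the theorem of [PUV]. Here the fan is arbitrary.

The assumption $k\ge1$ cannot be dropped from this last statement. If $k=0$, the complement of $\mathbb P(U)$ has codimension at least two, so a general line of $\mathbb P^{n-1}$ projects to a rational curve in $N$.
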